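\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fl}{\mathscr{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A free Chow theorem]{A free Chow theorem: equations of linear degree and loci of matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
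\subjclass[2020]{Primary 15A22, 16R30, 14M12; Secondary 13B22, 16G20, 16K40}
\keywords{Linear pencil, free locus, determinantal representation, noncommutative rational function, matrix invariant, dilation.}

\begin{abstract}
Let $L=A_0+A_1x_1+\cdots+A_gx_g$ be a full linear pencil. Its free locus $\{X:\det L(X)=0\}$ is invariant under similarity, absorbs direct summands, and is defined on $n\times n$ matrices by a polynomial of degree $O(n)$. In this article the converse is proved: every family of hypersurfaces with these three properties is, for all large $n$, the free locus of a single pencil. The linear growth rate is optimal. This leads to an intrinsic characterization of the domains of noncommutative rational functions regular at the origin. An inverse theorem for individual tuples is also established: if a nonzero polynomial of degree $O(n)$ vanishes on all $n\times n$ tuples similar to a dilation of a tuple $X$ of size at most $(1-\varepsilon)n$, then some full pencil of bounded size has a kernel of dimension proportional to $n$ at $X$. Both results rest on a degree reduction theorem, by which a matrix invariant of linear degree can be replaced, on a block of size $(1-\varepsilon)n$, by a combination of determinants of pencils of bounded size.
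\end{abstract}

\maketitle

\section{Introduction}

Fix $g\in\N$ and write $M_n=M_n(\C)$. A {\bf linear pencil} of size $d$ is an expression $L=A_0+A_1x_1+\cdots+A_gx_g$ with $A_i\in M_d$. Its value at $X\in M_n^g$ is
$$L(X)=A_0\otimes I+\sum_{i=1}^gA_i\otimes X_i,$$
and its {\bf free locus} $\fl(L)$ is the union of the sets $\fl_n(L)=\{X\in M_n^g\colon\det L(X)=0\}$. The pencil is {\bf full} if $L(X)$ is invertible for some $X$.

Free loci were introduced by Klep and Vol\v{c}i\v{c} \cite{KV}. Their Singularit\"atstellensatz shows that the locus of a monic pencil determines the algebra generated by its coefficients, up to the radical. Helton, Klep and Vol\v{c}i\v{c} \cite{HKV1,HKV2} then matched the irreducible components of free loci with factorization in the free algebra; see \cite{Vol2} for a survey. Free loci are the singular sets of noncommutative (nc) rational functions \cite{KVV,Vol1}, and they carry the boundaries of convex free basic semialgebraic sets \cite{HM}.

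All of these results start from a pencil, or from an nc polynomial or rational function that can be linearized to one. In classical geometry the first question about determinantal representations is whether they exist \cite{Bea,HV}. This paper treats its free counterpart: \emph{Which families of hypersurfaces $Z_n\subset M_n^g$ are free loci?} Equivalently, in the monic case, which sets are domains of nc rational functions?

\subsection{Main results}

A {\bf free set} is a union $Z=\bigcup_nZ_n$ of sets $Z_n\subseteq M_n^g$ that are invariant under simultaneous similarity. It is {\bf absorbing} if $X\in Z$ implies $X\oplus Y\in Z$ for every tuple $Y$. The locus of a full pencil is absorbing, and for large $n$ its $n$th level is a hypersurface of degree $O(n)$. The first main result says that these necessary conditions are sufficient. As in Chow's theorem, an algebraic description is recovered from a growth condition alone.

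\begin{thmA}[Free Chow theorem]\label{t:A}
Let $Z$ be an absorbing free set and $K\ge1$. Suppose that for infinitely many $n$ some nonzero polynomial of degree at most $Kn$ vanishes on $Z_n$. Then $Z\subseteq\fl(L)$ for a full pencil $L$ of size at most $2e^{16gK}$.

If moreover $Z_n$ is a hypersurface for all large $n$, then $L$ can be chosen so that $Z_n=\fl_n(L)$ for all large $n$.
\end{thmA}

The polynomials here are ordinary polynomials in $gn^2$ commuting variables, and no relation among them is assumed. Theorem \ref{t:A} is proved as Theorems \ref{t:contain} and \ref{t:hyper}. It fails for every superlinear growth rate (Example \ref{ex:sharp}).

Call a free set {\bf split} if $X\oplus Y\in Z$ holds exactly when $X\in Z$ or $Y\in Z$. For split sets the representation is exact at every level, and there is a gap in the possible degrees.

\begin{thmA}\label{t:B}
Let $Z$ be a split free set with $0\notin Z_1$ such that every $Z_n$ is a hypersurface. The following are equivalent:
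\begin{enumerate}[label={\rm(\roman*)}]
\item the complement of $Z$ is the domain of an nc rational function;
\item $\liminf_n\frac1n\deg Z_n<\infty$;
\item $\deg Z_n\le\frac{1}{160g}\,n\log n$ for all large $n$.
\end{enumerate}
\end{thmA}

The complement of the domain of any nc rational function regular at the origin satisfies the standing hypotheses. Thus Theorem \ref{t:B} characterizes the domains studied in \cite{KV}. See Theorem \ref{t:split} and Corollary \ref{c:dom} for the proof.

The next result needs no direct sums at all. A {\bf dilation} of $X$ is a tuple of the form $\left(\begin{smallmatrix}X_i&*\\ *&*\end{smallmatrix}\right)_i$. If $L$ has size $d$ and $\dim\ker L(X)>dr$, then $\det L$ vanishes on all dilations of $X$ by $r$ rows and columns. It turns out that a large kernel is the only possible reason for such an equation of linear degree to exist.

\begin{thmA}[Inverse theorem]\label{t:C}
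For $K\ge1$ and $0<\varepsilon<1$ there exist $d,n_0\in\N$ and $\delta>0$ with the following property. Let $n\ge n_0$, $b\le(1-\varepsilon)n$ and $X\in M_b^g$. If a nonzero polynomial on $M_n^g$ of degree at most $Kn$ vanishes on all tuples similar to a dilation of $X$, then $\dim\ker L(X)\ge\delta n$ for some full pencil $L$ of size $d$.
\end{thmA}

The proof is given in Section \ref{sec5}.

Every matrix invariant is a linear combination of determinants of pencils \cite{DW,DZ,SVdB}. The obstacle in all three theorems is that degree $O(n)$ does not bound the size of these pencils. For example, $\tr X_1^n$ requires pencils of size at least $n$. The following result removes the obstacle.

\begin{thmA}[Degree reduction]\label{t:D}
For $K\ge1$ and $0<\varepsilon<1$ there is $d\in\N$ such that the following holds for all large $n$. Given a nonzero invariant $p$ on $M_n^g$ of degree at most $Kn$, there exist $n'\ge(1-\varepsilon)n$ and a nonzero linear combination $q$ of determinants of pencils of size $d$ on $M_{n'}^g$, such that $q(X)=0$ whenever $p(X\oplus Y)=0$ for all $Y\in M_{n-n'}^g$.
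\end{thmA}

Theorem \ref{t:red} is an effective version of this statement.

\subsection{Reader's guide}

Section \ref{sec2} collects known facts on indecomposable pencils and semi-invariants. Throughout the paper $\det L(X)$ is also read as a function of $L$, as in the reciprocity of Derksen and Weyman \cite{DW}. In Section \ref{sec3} we prove degree reduction. The rows in which an invariant has high degree are converted into a framing, which is then removed with the Brian\c{c}on--Skoda theorem. Section \ref{sec4} solves the representation problem for free loci and applies the solution to nc rational functions and to sets of hermitian tuples. Section \ref{sec5} proves the inverse theorem by combining degree reduction with an equivariant Eagon--Northcott complex.

\section{Preliminaries}\label{sec2}

In this section we fix terminology and recall what is needed about the components of free loci and about determinantal semi-invariants.

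\subsection{Basic notation}

A {\bf hypersurface} in $M_n^g$ is the zero set of a nonzero polynomial; it may be empty. Its degree is that of its reduced equation. An {\bf invariant} is a polynomial on $M_n^g$ that is constant on similarity classes.

For a pencil $L$ of size $d$ and a subspace $W\subseteq\C^d$ put $LW=\sum_{i=0}^gA_iW$. If $\dim LW<\dim W$ for some $W$, then $L(X)$ is always singular. Otherwise $L$ is full. This is classical \cite{Coh}, and it also follows from Lemma \ref{l:irr} below. Thus $L$ is not full exactly when, for suitable $G,H\in\GL_d$, the pencil $GLH$ has a zero $s\times s'$ block with $s+s'=d+1$.

We call $L$ {\bf indecomposable} if $L\C^d=\C^d$ and $\dim LW>\dim W$ for all $0\ne W\ne\C^d$. This property is preserved by transposition. If $\dim LW\ge\dim W$ for all $W$, then some $GLH$ is block triangular with indecomposable diagonal blocks. We call these the {\bf blocks} of $L$.

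\subsection{Indecomposable pencils}

For large $n$ the next lemma is due to Helton, Klep and Vol\v{c}i\v{c} \cite{HKV1,HKV2}. We include a dimension count because a threshold depending only on $d$ is needed.

\begin{lem}\label{l:irr}
Let $L,L'$ be nonconstant indecomposable pencils of sizes $d\ge d'$, and let $n>d^2/4$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The polynomial $\det L$ on $M_n^g$ is irreducible.
\item If $\fl_n(L)=\fl_n(L')$, then $\fl(L)=\fl(L')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Note that $n\ge d$. Identify $\C^d\otimes\C^n$ with $n\times d$ matrices, so that $V\in\ker L(X)$ means
\begin{equation}\label{e:ker}
VA_0^t+\sum_{i\ge1}X_iVA_i^t=0.
\end{equation}
Let $\Sigma_e$ be the set of pairs $(X,[V])$ satisfying \eqref{e:ker} with $V$ of rank $e$. Fix $V$ with row space $W$. Then \eqref{e:ker} is solvable for $X$ if and only if $\sum_{i\ge1}A_iW=LW$, and in that case its solutions form an affine space of codimension $n\dim LW$. For $0<e<d$ it follows that
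$$\dim\Sigma_e\le e(n+d-e)-1+gn^2-n(e+1)\le gn^2-2.$$

Next, $W'=\sum_{i\ge1}A_i\C^d$ equals $\C^d$. Indeed, $W'\ne0$, and $W=A_0^{-1}(W')$ satisfies $LW\subseteq W'$ and $\dim W\ge\dim W'$; indecomposability forces $W=\C^d$ and then $W'=\C^d$. Hence $\Sigma_d$ is irreducible of dimension $gn^2-1$.

Therefore $\fl_n(L)$ is a nonempty irreducible hypersurface, and at its generic point $X$ the kernel of $L(X)$ is spanned by one matrix $V$ of rank $d$. By transposition, the image of $L(X)$ is the kernel of $T\mapsto\tr(UT)$ for a $d\times n$ matrix $U$ of rank $d$. Put $N_i=VA_i^tU$. The differential of $\det L$ at $X$ is a nonzero multiple of $H\mapsto\sum_{i\ge1}\tr(N_iH_i)$. It is nonzero, so $\det L$ is irreducible.

(ii) Compare the two differentials at a generic point of the common hypersurface. After scaling, $N_i=N_i'$ for $i\ge1$. Since $N_0=-\sum_iX_iN_i$ by \eqref{e:ker}, also $N_0=N_0'$. So $U^tLV^t=U'^tL'V'^t$, and $L(Y)$ and $L'(Y)$ have the same rank for every $Y$. Both pencils are full, so $d=d'$ and their loci agree.
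\end{proof}

In particular, if $L$ is full of size $d$ and $n>d^2/4$, then $\fl_n(L)$ is a hypersurface. Its components are the loci of the nonconstant blocks of $L$.

\subsection{Semi-invariants}\label{ss:si}

Consider a quiver in which every vertex is a source or a sink. For a dimension vector $\alpha$, let $\Rep(\alpha)$ be the space of tuples $\bA=(A_e)$ with one $\alpha(v')\times\alpha(v)$ matrix for each arrow $e\colon v\to v'$. Let $\beta$ be a dimension vector such that the sums of $\alpha(v)\beta(v)$ over the sources and over the sinks agree. For $\bA\in\Rep(\alpha)$ and $\bX\in\Rep(\beta)$, define $\Theta(\bA,\bX)$ as the determinant of the square matrix whose $(v',v)$ block is $\sum_{e\colon v\to v'}A_e\otimes X_e$. Up to sign, $\Theta$ is symmetric in its two arguments and multiplicative under direct sums.

Let $\SI(\alpha,\beta)$ be the space of polynomials $f$ on $\Rep(\alpha)$ satisfying
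$$f\big((G_{v'}A_eG_v)_e\big)=\prod_v\det(G_v)^{\beta(v)}f(\bA)\qquad\forall\, G_v\in\GL_{\alpha(v)}.$$

\begin{thm}[\cite{DW,DZ,SVdB}]\label{t:fft}
The space $\SI(\alpha,\beta)$ is spanned by the functions $\Theta(\cdot,\bX)$ with $\bX\in\Rep(\beta)$.
\end{thm}

Here $\bX$ may clearly be restricted to any Zariski dense subset.

\begin{cor}\label{c:rey}
Let $\beta'\le\beta$ both be as above, and let $T\subseteq\Rep(\beta')$. If $f\in\SI(\alpha,\beta)$ lies in the ideal generated by $\Theta(\cdot,\bX)$ for $\bX\in T$, then $f$ is a linear combination of the functions $\Theta(\cdot,\bX\oplus\bY)$ with $\bX\in T$ and $\bY\in\Rep(\beta-\beta')$.
\end{cor}

\begin{proof}
Write $f=\sum_\bX\Theta(\cdot,\bX)f_\bX$. Projecting onto isotypic components, we may assume $f_\bX\in\SI(\alpha,\beta-\beta')$. Now apply Theorem \ref{t:fft}.
\end{proof}

The main example is the quiver with two vertices and $g+1$ arrows. For fixed $d$, let $\C[A]$ be the polynomial ring in the $N=(g+1)d^2$ entries of $A_0,\dots,A_g$. For $X\in M_m^g$ put
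$$\theta_X=\det\Big(A_0\otimes I+\sum_{i\ge1}A_i\otimes X_i\Big)\in\C[A].$$
Let $R_m$ be the span of these polynomials; its elements are homogeneous of degree $dm$. By Theorem \ref{t:fft}, $R=\bigoplus_mR_m$ is the ring of $\SL_d\times\SL_d$-invariants in $\C[A]$.

A linear combination $q=\sum_\nu\gamma_\nu\det L_\nu$ of determinants of pencils of size $d$ has the form
\begin{equation}\label{e:dual}
q(X)=\phi(\theta_X),
\end{equation}
where $\phi$ is the linear functional $f\mapsto\sum_\nu\gamma_\nu f(L_\nu)$ on $\C[A]$.

\section{Equations of linear degree}\label{sec3}

The main result of this section is Theorem \ref{t:red}. Its key ingredient is an effective Nullstellensatz for the minors of a pencil, in which each deleted row costs only one unit of matrix size, whatever the size of the pencil.

\subsection{Minors and integral closure}

Let $J$ be an ideal of a polynomial ring over $\C$ in $N$ variables, and let $\ell\ge1$. We use the Brian\c{c}on--Skoda theorem, combined with the valuative criterion for integral closure \cite[Section 9.6]{Laz}, \cite{LS}: \emph{if $\ord f(\gamma)\ge(\ell+N-1)\ord J(\gamma)$ for every arc $\gamma\in\C[[t]]^N$, then $f\in J^\ell$.} The modification of arcs in the next proof is the elementary step of semistable reduction \cite{Lan}; see \cite{Hir} for its use with pencils.

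\begin{lem}\label{l:minor}
Let $S\subseteq M_a^g$, and suppose that no full pencil of size $d$ is singular at every point of $S$. Let $J\subseteq\C[A]$ be the ideal generated by $\theta_X$ for $X\in S$. If $w\ge0$, $\ell\ge1$ and
$$m-w\ge(\ell+N)a,\qquad N=(g+1)d^2,$$
then for all $Y_0,\dots,Y_g\in M_m$, every minor of size $dm-w$ of $\sum_{i=0}^gA_i\otimes Y_i$ lies in $J^\ell$.
\end{lem}

\begin{proof}
We prove the following by induction on $j\ge0$. If an arc $A(t)$ satisfies $\ord\theta_X(A(t))>(j-1)a$ for all $X\in S$, then all the minors in question have order at least $j(m-w)$ along $A(t)$.

The case $j=0$ is trivial. For $j\ge1$ the pencil with coefficients $A_i(0)$ is singular on $S$, so it is not full. Constant changes of bases do not affect the claim. We may therefore assume that the upper left $s\times s'$ block of each $A_i(t)$ is divisible by $t$, where $s+s'=d+1$. Then
$$A_i'(t)=\begin{pmatrix}t^{-1}I_s&0\\0&I\end{pmatrix}A_i(t)\begin{pmatrix}I_{s'}&0\\0&tI_{s-1}\end{pmatrix}$$
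is again an arc, and $\theta_X(A')=t^{-a}\theta_X(A)$. By induction, the minors for $A'$ have order at least $(j-1)(m-w)$.

The matrix $\sum_iA_i\otimes Y_i$ arises from $\sum_iA_i'\otimes Y_i$ by multiplying $sm$ rows by $t$ and dividing $(s-1)m$ columns by $t$. A minor omits only $w$ rows, so its order increases by at least $sm-w-(s-1)m=m-w$. This completes the induction.

Along any arc, the minors thus have order at least $\frac{m-w}{a}\ord J\ge(\ell+N)\ord J$. The Brian\c{c}on--Skoda theorem applies.
\end{proof}

\subsection{Degree reduction}

For $K\ge1$ and $0<\varepsilon<1$ denote
$$d(K,\varepsilon)=\big\lfloor2e^{8gK/\varepsilon}\big\rfloor.$$

\begin{thm}\label{t:red}
Let $d=d(K,\varepsilon)$ and $\varepsilon n\ge4(g+2)d^4$. Let $p$ be a nonzero polynomial on $M_n^g$ of degree at most $Kn$. Then there exist $n'$ with $(1-\frac\varepsilon2)n\le n'<n$ and a nonzero polynomial $q$ on $M_{n'}^g$ such that:
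\begin{enumerate}[label={\rm(\roman*)}]
\item $q$ is a linear combination of determinants of pencils of size $d$;
\item if $p$ vanishes on the similarity class of $X\oplus Y$ for every $Y\in M_{n-n'}^g$, then $q(X)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: passing to an invariant.} Let $f_1,f_2,\dots$ be a basis of the $\GL_n$-module generated by $p$, orthonormal for a unitarily invariant inner product. Put
$$p_0(X)=\sum_jf_j(X)\overline{f_j(X^*)}.$$
This is a polynomial of degree at most $2Kn$. On hermitian tuples it equals $\sum_j|f_j|^2$, which is nonzero and unitarily invariant. By Zariski density, $p_0$ is a nonzero invariant. It vanishes on every similarity class on which $p$ vanishes.

\smallskip
\emph{Step 2: isolating the rows of high degree.} By row $j$ of a tuple we mean the $j$th rows of all its matrices. For $j=1,\dots,n$, let $\lambda_j$ be the degree of $p_{j-1}$ in row $j$, and let $p_j\ne0$ be its homogeneous component of that degree. Since monomials are only discarded in this process, $\sum_j\lambda_j\le2Kn$.

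Scaling row $j$ commutes with conjugation by $I_j\oplus\GL_{n-j}$, so by induction $p_j$ is invariant under this group. In particular $p_{j-1}$ has the same degree in rows $j$ and $j+1$, whence $\lambda_{j+1}\le\lambda_j$. Scaling a row of $Y$ also preserves the form $Y\oplus X$. So for any tuple $X$ of size at most $n-j$,
\begin{equation}\label{e:inherit}
p_0(Y\oplus X)=0\ \ \forall Y\qquad\Rightarrow\qquad p_j(Y\oplus X)=0\ \ \forall Y.
\end{equation}

Let $k_D$ be the number of indices $j$ with $\lambda_j>D$. There is $1\le D\le d$ with
\begin{equation}\label{e:choice}
k_D(1+gD)\le\varepsilon n/4.
\end{equation}
Indeed, otherwise
$$2Kn\ge\sum_{D=1}^dk_D>\frac{\varepsilon n}{4g}\sum_{D=1}^d\frac1{D+1}\ge\frac{\varepsilon n}{4g}\log\frac{d+2}2>2Kn.$$
Fix such a $D$, and put $k=k_D$ and $m=n-k$. Then $\lambda_{k+1}\le D$.

\smallskip
\emph{Step 3: constructing a framed semi-invariant.} Write the arguments of $p_k$ as $\left(\begin{smallmatrix}E_i&c_i\\ b_i&X_i\end{smallmatrix}\right)$ with $X_i\in M_m$. Fix $E$ so that the resulting polynomial $Q(X,b,c)$ is nonzero. Here $b$ is regarded as a list of $gk$ columns and $c$ as a list of $gk$ rows. Then
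\begin{equation}\label{e:conj}
Q(H^{-1}XH,H^{-1}b,cH)=Q(X,b,c)\qquad\forall H\in\GL_m.
\end{equation}
Let $M$ be the $m\times gn$ matrix $(X_1,\dots,X_g,b)$. The degree of $Q$ in the first row of $M$ is at most $D$. By \eqref{e:conj} it follows that
\begin{equation}\label{e:line}
\deg_tQ(M+tuv^t,c)\le D\qquad\text{for all vectors }u,v.
\end{equation}

Replace $Q$ by a nonzero component that is homogeneous in $b$, say of degree $w$. This preserves \eqref{e:conj} and \eqref{e:line}. Taking scalar $H$ shows that $Q$ is homogeneous of degree $w$ in $c$. By \eqref{e:line}, $Q$ has degree at most $D$ in each column of $b$. So $w\le gkD$, and \eqref{e:choice} gives
\begin{equation}\label{e:mw}
m-w\ge n-\varepsilon n/4.
\end{equation}

For $X_0\in\GL_m$ put
$$\widetilde Q(X_0,M,c)=\det(X_0)^D\,Q(X_0^{-1}M,c).$$
We claim that $\widetilde Q$ is a polynomial. If not, then $\widetilde Q=F/\det(X_0)^e$ with $e\ge1$, where the polynomial $F$ is nonzero at some point whose $X_0$ has rank $m-1$. Approach this point along $X_0(t)=G\operatorname{diag}(t,1,\dots,1)H$ with $G,H\in\GL_m$. Then $X_0(t)^{-1}M=M'+t^{-1}uv^t$ for constant $M',u,v$. By \eqref{e:line}, $\widetilde Q$ has no pole at $t=0$, which is a contradiction.

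Consider the quiver with $g+1$ arrows $1\to2$, $gk$ arrows $3\to2$ and $gk$ arrows $1\to4$. Let $\alpha=(D,D,w,w)$ and $\beta=(m,m,1,1)$. Then $\bX=(X_0,\dots,X_g,b,c)$ ranges over $\Rep(\beta)$, and $\widetilde Q\in\SI(\beta,\alpha)$ by \eqref{e:conj} and homogeneity. By Theorem \ref{t:fft},
\begin{equation}\label{e:Qsum}
\widetilde Q=\sum_\nu\gamma_\nu\Theta(\bA_\nu,\cdot)
\end{equation}
for some $\gamma_\nu\in\C$ and $\bA_\nu\in\Rep(\alpha)$.

\smallskip
\emph{Step 4: removing the framing.} Put $a=D^2$, $N=(g+1)D^2$, $\ell=\lfloor(m-w)/a\rfloor-N$ and $n'=\ell a$. By \eqref{e:mw},
$$m>n'\ge m-w-(g+2)D^4\ge(1-\tfrac\varepsilon2)n.$$
The function $\Theta(\cdot,\bX)$ is the determinant of $\sum_{i=0}^gA_i\otimes X_i$ bordered by $w$ rows and $w$ columns. By Laplace expansion it lies in the ideal generated by the minors of size $Dm-w$ of $\sum_iA_i\otimes X_i$.

By Lemma \ref{l:irr}, no full pencil of size $D$ is singular on all of $M_a^g$. Lemma \ref{l:minor} with $S=M_a^g$ therefore puts $\Theta(\cdot,\bX)$ in the ideal generated by $\theta_X$ for $X\in M_{n'}^g$. Regard $\widehat X=(I,X)$ as a representation of dimension $(n',n',0,0)$. By Corollary \ref{c:rey}, every $\Theta(\cdot,\bX)$ is a linear combination of functions $\Theta(\cdot,\bY\oplus\widehat X)$.

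Since $\widetilde Q\ne0$, equation \eqref{e:Qsum} now yields $\bY$ such that
$$q(X)=\widetilde Q(\bY\oplus\widehat X)=\pm\sum_\nu\gamma_\nu\Theta(\bA_\nu,\bY)\,\theta_X(\bA_\nu)$$
is a nonzero polynomial on $M_{n'}^g$. We may take $Y_0$ invertible. Padding the pencils with an identity block gives (i).

Finally, up to a constant factor, $q(X)$ is a value of $Q$ at a point where $X$ is a direct summand not coupled to $b$ or $c$. It is thus a linear combination of values $p_k(Y\oplus X)$. Hence (ii) follows from Step 1 and \eqref{e:inherit}.
\end{proof}

\section{Representation problem for free loci}\label{sec4}

In this section we prove Theorems \ref{t:A} and \ref{t:B}. We first place an arbitrary set inside a free locus. We then treat hypersurfaces, domains of nc rational functions, and sets of hermitian tuples.

\subsection{Containment in a free locus}

The following effective statement uses one polynomial at one matrix size.

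\begin{prop}\label{p:one}
Let $d=d(K,\varepsilon)$, $S\subseteq M_a^g$ and $\ell\ge1$. Assume
$$n-\ell a\ge\varepsilon n\ge4(g+2)d^2\max\{a,d^2\}.$$
Suppose a nonzero polynomial on $M_n^g$ of degree at most $Kn$ vanishes on all tuples similar to $X^{(1)}\oplus\cdots\oplus X^{(\ell)}\oplus Y$, where $X^{(j)}\in S$ and $Y$ is arbitrary. Then $S\subseteq\fl(L)$ for a full pencil $L$ of size $d$.
\end{prop}

\begin{proof}
Take $n'$ and $q$ from Theorem \ref{t:red}. Then $n'-\ell a\ge\varepsilon n/2\ge(g+1)d^2a$, and $q$ vanishes on all tuples $X^{(1)}\oplus\cdots\oplus X^{(\ell)}\oplus Y$ of size $n'$.

Suppose $L$ does not exist. Lemma \ref{l:minor} with $w=0$ gives $R_{n'}\subseteq J^\ell$. By Corollary \ref{c:rey}, the polynomials $\theta$ of the above tuples span $R_{n'}$. Then $q=0$ by \eqref{e:dual}, a contradiction.
\end{proof}

\begin{thm}\label{t:contain}
Let $Z$ be an absorbing free set. If for infinitely many $n$ a nonzero polynomial of degree at most $Kn$ vanishes on $Z_n$, then $Z\subseteq\fl(L)$ for a full pencil $L$ of size $d=d(K,\frac12)$.
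\end{thm}

\begin{proof}
By Hilbert's basis theorem there is a finite set $F\subseteq Z$ such that every pencil of size $d$ that is singular on $F$ is singular on $Z$. Choose $a$ exceeding the size of each tuple in $F$ by more than $d^2/4$. Proposition \ref{p:one}, applied with $S=Z_a$, $\ell=1$ and a large $n$, yields a full pencil $L$ of size $d$ that is singular on $Z_a$.

Given $X\in F$, Lemma \ref{l:irr} provides $Y$ such that $L(Y)$ is invertible and $X\oplus Y$ has size $a$. Since $X\oplus Y\in Z_a$, the matrix $L(X)$ is singular.
\end{proof}

\subsection{Free hypersurfaces}

\begin{thm}\label{t:hyper}
Let $Z$ be as in Theorem \ref{t:contain}, and assume that $Z_n$ is a hypersurface for all large $n$. Then there are nonconstant indecomposable pencils $L_1,\dots,L_s$ of total size at most $d(K,\frac12)$ such that $Z\subseteq\bigcup_j\fl(L_j)$ and, for all large $n$, the sets $\fl_n(L_j)$ are the distinct irreducible components of $Z_n$.
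\end{thm}

\begin{proof}
Among the blocks of the pencil from Theorem \ref{t:contain}, choose a minimal family $L_1,\dots,L_s$ whose loci cover $Z$. By Lemma \ref{l:irr}, for large $n$ each component of $Z_n$ is one of the sets $\fl_n(L_j)$.

By minimality there are $X^{(j)}\in Z$ such that $L_i(X^{(j)})$ is invertible for $i\ne j$. For large $n$ and generic $Y$, the tuple $X^{(j)}\oplus Y\in Z_n$ lies on no $\fl_n(L_i)$ with $i\ne j$. So every $\fl_n(L_j)$ occurs as a component, and these sets are distinct.
\end{proof}

Theorem \ref{t:A} follows with $L=L_1\oplus\cdots\oplus L_s$, where the empty sum is read as $L=1$. Multiplicities can be recovered as well.

\begin{cor}\label{c:det}
Let $p_n$ be invariants on $M_n^g$, not all zero. There is a pencil $L$ with $p_n=\det L$ on $M_n^g$ for all $n$ if and only if $\deg p_n=O(n)$ and $p_{a+b}(X\oplus Y)=p_a(X)p_b(Y)$ for all $X\in M_a^g$ and $Y\in M_b^g$.
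\end{cor}

\begin{proof}
Necessity is clear. Conversely, the zero sets of the $p_n$ form an absorbing free set, and $p_n\ne0$ for infinitely many $n$. Theorem \ref{t:contain} shows that $p_n\neq0$ for all large $n$. By Theorem \ref{t:hyper},
$$p_n=c_n\prod_j(\det L_j)^{e_j(n)}$$
for large $n$, with $c_n\ne0$. Restricting to direct sums and using unique factorization, we get $e_j(a+b)=e_j(a)=e_j(b)$ and $c_{a+b}=c_ac_b$ for large $a,b$. Hence eventually $e_j(n)=e_j$ and $c_n=c^n$.

Let $L$ be the direct sum of the constant $c$ and $e_j$ copies of each $L_j$. Then $p_n=\det L$ for large $n$. Evaluating at $X\oplus Y$ for a large generic $Y$ gives the equality for the remaining $n$.
\end{proof}

\begin{thm}\label{t:split}
Let $Z$ be a split free set such that every $Z_n$ is a hypersurface. The following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $Z=\fl(L)$ for a pencil $L$;
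\item $\liminf_n\frac1n\deg Z_n<\infty$;
\item $\deg Z_n\le\frac1{160g}\,n\log n$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii) and (iii). For the converses, observe that if $L$ is full of size $d$, then
\begin{equation}\label{e:down}
Z_a=\fl_a(L)\quad\Rightarrow\quad Z_b=\fl_b(L)\ \text{ for all }b<a-d^2/4.
\end{equation}
To see this, add a direct summand $Y\in M_{a-b}^g$ lying outside $Z\cup\fl(L)$. Thus (ii) implies (i) by Theorem \ref{t:hyper}.

Assume (iii), and let $a$ be large. Apply Proposition \ref{p:one} with $S=Z_a$, $\ell=1$, $n=a^2$, $\varepsilon=\frac12$ and $K=\frac1{160g}\log n$. Its numerical hypothesis holds because $d(K,\frac12)\le2a^{1/5}$. Keeping only the blocks whose loci are components of $Z_a$, we obtain $Z_a=\fl_a(L^{(a)})$ for a full pencil $L^{(a)}$ of size at most $2a^{1/5}$.

By \eqref{e:down}, the loci of $L^{(a)}$ and $L^{(a+1)}$ agree at level $\lfloor a/2\rfloor$. By Lemma \ref{l:irr} they agree at all levels. Hence $\fl(L^{(a)})$ is independent of $a$ for large $a$, and it equals $Z$ by \eqref{e:down}.
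\end{proof}

\begin{exa}\label{ex:sharp}
Let $\omega\colon\N\to\N$ be nondecreasing and unbounded, and let $Z_n$ be defined by $\prod_{j\le\omega(n)}\det(X_1-jI)=0$. Then $Z$ is absorbing and $\deg Z_n=n\,\omega(n)$. The number of components of $Z_n$ is unbounded, so $Z$ lies in the locus of no full pencil. Thus the growth rate in Theorem \ref{t:A} is optimal.

For $g\ge2$, split sets also need a degree hypothesis. Let $h_j$ be a nonzero polynomial identity of $M_j$, and let $Z$ be the union of the sets $\{\det(I-h_j(X))=0\}$. This is a split free set, and each level is a hypersurface. A nonzero nc polynomial is invertible at generic tuples of large size. So the $h_j$ can be rescaled successively in such a way that none of these sets lies in the union of its predecessors. Again the number of components of $Z_n$ is unbounded.
\end{exa}

\subsection{Domains of nc rational functions}

We use domains in the sense of \cite[Section 2.2]{KV}. Every nc rational function regular at the origin has a realization $\mathbf c^tL^{-1}\mathbf b$ with $L$ monic, that is, $A_0=I$. The realization is minimal if and only if $\mathbf b$ is cyclic for the $A_i$ and $\mathbf c$ is cyclic for the $A_i^t$ \cite{BR}. For a minimal realization, the domain of the function is the complement of $\fl(L)$ by \cite[Theorem 3.1]{KVV} and \cite[Theorem 3.10]{Vol1}.

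\begin{cor}\label{c:dom}
A set of matrix tuples is the domain of an nc rational function regular at the origin if and only if its complement $Z$ is a split free set, $0\notin Z_1$, every $Z_n$ is a hypersurface, and $\liminf_n\frac1n\deg Z_n<\infty$.
\end{cor}

\begin{proof}
Necessity follows from the facts just quoted. Conversely, Theorem \ref{t:split} gives $Z=\bigcup_j\fl(L_j)$ for indecomposable pencils $L_j$ with distinct loci. Since $0\notin Z_1$, they can be taken monic. Their coefficient tuples are then irreducible and pairwise not similar. By the density theorem, the coefficients of $L=\bigoplus_jL_j$ generate the full block diagonal algebra. If all blocks of $\mathbf b$ and $\mathbf c$ are nonzero, then $\mathbf c^tL^{-1}\mathbf b$ is a minimal realization, so its domain is the complement of $Z$.
\end{proof}

Together with Theorem \ref{t:split}, this proves Theorem \ref{t:B}.

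\subsection{Hermitian tuples}

Let $H_n\subset M_n$ be the space of hermitian matrices. The next corollary shows that a dimension-free set with boundaries of linear degree is bounded by one hermitian pencil.

\begin{cor}\label{c:real}
Let $\Omega_n\subseteq H_n^g$ be nonempty, open and unitarily invariant. Suppose that $X\oplus Y\in\Omega$ if and only if $X,Y\in\Omega$. If for infinitely many $n$ a nonzero polynomial of degree at most $Kn$ vanishes on $\partial\Omega_n$, then there is a full hermitian pencil $L$ with $\partial\Omega_n\subseteq\fl_n(L)$ for all $n$. In particular, $\Omega_n\setminus\fl_n(L)$ is a union of connected components of $H_n^g\setminus\fl_n(L)$.
\end{cor}

\begin{proof}
Let $Z_n$ be the Zariski closure of $\partial\Omega_n$ in $M_n^g$. The unitary group is Zariski dense in $\GL_n$, so $Z$ is a free set. It is absorbing because $\partial\Omega_a\oplus\Omega_b\subseteq\partial\Omega_{a+b}$ and $\Omega_b$ is Zariski dense in $M_b^g$. Take a pencil $L_0$ from Theorem \ref{t:contain} and put $L=\left(\begin{smallmatrix}0&L_0\\L_0^*&0\end{smallmatrix}\right)$.
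\end{proof}

\section{Dilations of a single tuple}\label{sec5}

In this last section we prove Theorem \ref{t:C}. The Brian\c{c}on--Skoda theorem is too wasteful here, since it multiplies the size of $X$ by $N$ while only $\varepsilon n$ further dimensions are available. Instead we bound the regularity of an ideal of minors by an Eagon--Northcott complex, in the spirit of \cite{GLP}. Throughout, $d$ is fixed, $G=\SL_d\times\SL_d$, and $N$, $\C[A]$, $R$ are as in Subsection \ref{ss:si}. Let $R_+=\bigoplus_{m\ge1}R_m$.

\subsection{Modules of covariants}

The following lemma is an instance of the linear growth of regularity; its proof follows \cite{CHT}.

\begin{lem}\label{l:reg}
There is a constant $C_1=C_1(g,d)$ with the following property. Let $W$ be a direct summand of a finite sum of tensor products, each of at most $h$ standard representations of the factors of $G$ or their duals. Then all local cohomology modules $H^i_{R_+}\big((\C[A]\otimes W)^G\big)$ vanish in degrees greater than $C_1(h+1)$.
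\end{lem}

\begin{proof}
The algebra $B$ of invariants of a maximal unipotent subgroup of $G$ in $\C[A]$ is finitely generated \cite[Theorem 9.4]{Gro}. It is graded by degree and by dominant weights $\nu$, and $B_0=R$. Let $|\nu|$ be the sum of the coefficients of $\nu$ in the basis of fundamental weights. The module $(\C[A]\otimes W)^G$ is a direct sum of modules $B_\nu$ with $|\nu|\le h$.

Choose homogeneous generators to present $B$ as a quotient of a polynomial ring $P[y_1,\dots,y_s]$. Here the polynomial ring $P$ has weight $0$ and maps onto $R$, and the $y_i$ have nonzero dominant weights. Take a finite graded free resolution of $B$. A monomial in the $y_i$ of weight $\mu$ has at most $|\mu|$ factors. So the weight $\nu$ part of the resolution is a finite free resolution of $B_\nu$ over $P$, with generators in degrees at most $C_1(|\nu|+1)$ for a constant $C_1$. The local cohomology of $P$ vanishes in positive degrees, and the claim follows.
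\end{proof}

\subsection{Spanning by dilations}

For $X\in M_b^g$ let $\kappa_d(X)$ be the maximum of $\dim\ker L(X)$ over all full pencils $L$ of size $d$.

\begin{prop}\label{p:span}
There is a constant $C_2=C_2(g,d)$ such that the following holds for all $b$ and $X\in M_b^g$. If $r\ge C_2(\kappa_d(X)+1)$, then $R_{b+r}$ is spanned by the polynomials $\theta_{X'}$, where $X'$ ranges over the dilations of $X$ of size $b+r$.
\end{prop}

\begin{proof}
Put $X_0=I$, $\kappa=\kappa_d(X)$, $u=\kappa+N$ and $m=b+r$.

\smallskip
\emph{Step 1: adding columns.} We claim that there are $b\times u$ matrices $H_0,\dots,H_g$ such that the $db\times d(b+u)$ matrix
$$\Phi=\sum_{i=0}^gA_i\otimes(X_i\ \ H_i)$$
is surjective at every full pencil $A$.

Add the columns of the $H_i$ one at a time. Let $T_{j,e}$ be the variety of full pencils at which the cokernel has dimension at least $e$ after $j$ steps. We arrange that
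$$\dim T_{j,e}\le u-j-e\qquad\text{for all }e\ge1,$$
where a negative bound means that the set is empty. This holds for $j=0$.

A full pencil satisfies $\sum_iA_i\C^d=\C^d$. So at any given full pencil, generic new columns decrease a nonzero cokernel. Choose the new columns so that this happens at one point of each component of each $T_{j,e}\setminus T_{j,e+1}$. Then $T_{j+1,e}$ is contained in the union of $T_{j,e+1}$ and proper closed subsets of these components, so the bound persists. Finally $T_{u,1}=\emptyset$, which is the claim.

\smallskip
\emph{Step 2: the ideal $J\subseteq\C[A]$ of maximal minors of $\Phi$ contains $R_m$.} View $\Phi$ as a $G$-equivariant map $\C[A]\otimes F\to\C[A]\otimes E$, where $\dim E=db$ and $\dim F=db+du$. Its Eagon--Northcott complex $\mathcal E$ \cite[Section A2.6]{Eis} is $G$-equivariant. It has $\mathcal E_0=\C[A]$ and $H_0(\mathcal E)=\C[A]/J$, and it is exact wherever $\Phi$ is surjective. For $1\le j\le du+1$ its term $\mathcal E_j=\C[A]\otimes W_j$ is generated in degree $db+j-1$, and as $G$-modules
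$$W_j\cong\Lambda^{db+j-1}F\otimes(\operatorname{Sym}^{j-1}E)^*\cong\Lambda^{du-j+1}F^*\otimes(\operatorname{Sym}^{j-1}E)^*.$$
Thus $W_j$ involves only $du$ tensor factors, however large $b$ is. By Lemma \ref{l:reg}, all modules $H^i_{R_+}(\mathcal E_j^G)$ vanish in degrees greater than
$$t_0=db+du+C_1(du+1).$$

By Step 1, the homology of $\mathcal E$ is supported on pencils that are not full, and $R_+$ vanishes on these. So the homology of $\mathcal E^G$ is annihilated by a power of $R_+$. The hypercohomology spectral sequence
$$H^i_{R_+}(\mathcal E_j^G)\Rightarrow H_{j-i}(\mathcal E^G)$$
now shows that $H_0(\mathcal E^G)=R/(J\cap R)$ vanishes in degrees greater than $t_0$. Choose $C_2$ so that the hypothesis on $r$ implies $dm>t_0$ and $r\ge u$. Then $R_m\subseteq J$.

\smallskip
\emph{Step 3: from minors to dilations.} Let $\Psi_i=(X_i\ \ H_i\ \ 0)$, a $b\times m$ matrix, and let $\Gamma$ be a $db\times dm$ matrix of new variables. Take $f\in R_m$. By Step 2 there is a polynomial $\tilde f(A,\Gamma)$, linear in the maximal minors of $\Gamma$, that becomes $f$ under the substitution $\Gamma=\sum_iA_i\otimes\Psi_i$.

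Write $\Gamma=\sum_{l=1}^m\Gamma_l\otimes e_l^t$. Then $(A,\Gamma)$ is a representation of dimension $\alpha=(d,d,db)$ of the quiver with $g+1$ arrows $1\to2$ and $m$ arrows $1\to3$. The polynomial $\tilde f$ transforms by $\det G_3$ at the third vertex, and the substitution is equivariant for $G_3=G_2\otimes I_b$. Projecting onto an isotypic component for the first two vertices, we may therefore assume that $\tilde f\in\SI(\alpha,\beta)$ with $\beta=(m,r,1)$.

By Theorem \ref{t:fft}, $\tilde f$ is a linear combination of the determinants
$$\det\begin{pmatrix}\Gamma(I_d\otimes T)\\ \sum_iA_i\otimes Y_i\end{pmatrix},$$
where $T\in\GL_m$ and the $Y_i$ are $r\times m$ matrices. Factoring out $I_d\otimes T$, we may take $T=I$. After the substitution, $f$ is a linear combination of the polynomials $\det\sum_iA_i\otimes Z_i$ with $Z_i=\left(\begin{smallmatrix}\Psi_i\\Y_i\end{smallmatrix}\right)$. By density we may assume that $Z_0$ is invertible.

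The upper left $b\times b$ block of $Z_i$ is $X_i$, and that of $Z_0$ is $I$. Clear the off-diagonal blocks of $Z_0$ using this identity block, and then normalize the lower right block. Applied to all $Z_i$, these operations turn $Z_0$ into $I$ and leave the upper left blocks unchanged. So each $\det\sum_iA_i\otimes Z_i$ is a scalar multiple of $\theta_{X'}$ for a dilation $X'$ of $X$.
\end{proof}

\subsection{The inverse theorem}

\begin{proof}[Proof of Theorem \ref{t:C}]
Let $d=d(K,\varepsilon)$, and take $n'$ and $q$ from Theorem \ref{t:red}. Then $r=n'-b\ge\varepsilon n/2$. If $X'$ is a dilation of $X$ of size $n'$, then every $X'\oplus Y$ is again a dilation of $X$, so $q(X')=0$.

Since $q\ne0$, equation \eqref{e:dual} shows that the polynomials $\theta_{X'}$ do not span $R_{n'}$. By Proposition \ref{p:span},
$$\kappa_d(X)>\frac{\varepsilon n}{2C_2}-1.$$
For large $n$ this is at least $\delta n$ with $\delta=\varepsilon/(4C_2)$.
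\end{proof}

We conclude with the resulting description of the sequences of tuples on which all full pencils are asymptotically invertible.

\begin{cor}
For a sequence $X^{(b)}\in M_b^g$ the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\kappa_d(X^{(b)})=o(b)$ for every $d$;
\item for every $\varepsilon>0$, the least degree of a nonzero polynomial vanishing on all tuples similar to a dilation of $X^{(b)}$ of size $b+\lceil\varepsilon b\rceil$, divided by $b$, tends to infinity. (The degree is $\infty$ if there is no such polynomial.)
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{t:C} shows that (i) implies (ii). Conversely, suppose that for infinitely many $b$ there is a full pencil $L_b$ of size $d$ with $\dim\ker L_b(X^{(b)})\ge\delta b$. A kernel vector, extended by zeros, stays in the kernel at a dilation by $r$ rows and columns as soon as it satisfies $dr$ further linear equations. Take $\varepsilon=\delta/(2d)$. For large such $b$, the polynomial $\det L_b$ then vanishes on all the tuples in (ii). It has degree $O(b)$, and it is nonzero by Lemma \ref{l:irr}. So (ii) fails.
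\end{proof}

\end{document}
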